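\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage,url}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathcal Z}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Null controllable states and harmonic functions with Gaussian decay:\\ the Gurarii--Matsaev problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper deals with bounded solutions of
\[
y_t-\Delta y=0,\qquad x\in\Omega,\ t\in(0,T),\qquad y(\cdot,T)=0,
\]
where $\Omega\subset\R^n$ is unbounded, $n\ge2$, and the boundary values act as a control. A statement attributed to Gurarii and Matsaev, and recorded as an open problem by Eremenko, says that a nonzero solution exists exactly when $\Omega$ carries a nonzero harmonic function with Gaussian decay.

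We show that this is false in every dimension $n\geq2$. We also show that it is true for monotone Lipschitz domains of revolution, where both properties are equivalent to an explicit integral test. The proofs rest on the moment method, with estimates on Bessel solutions that are uniform in their order and in their centre.
\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to understand in which unbounded domains some nonzero state of the heat equation can be steered to rest by bounded boundary controls. For a domain $\Omega\subset\R^n$, regular for the Dirichlet problem, we compare two properties:
\begin{itemize}
\item[$(\mathrm{PI}_T)$] there is a bounded solution $y\not\equiv0$ of $y_t=\Delta y$ in $\Omega\times(0,T)$, continuous up to $t=T$, with $y(\cdot,T)=0$;
\item[$(\mathrm{PII})$] there is a harmonic function $v\not\equiv0$ in $\Omega$ with $v(x)=O(e^{-|x|^2})$ as $x\to\infty$.
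\end{itemize}
The failure of $(\mathrm{PI}_T)$ is known as \emph{backward uniqueness}. It has been investigated mainly {\bf in half-spaces and cones}:
\begin{itemize}
\item For the half-line and the half-space, Micu and Zuazua \cite{MZ} used moment problems to show the lack of null controllability; see also \cite{DE}. Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved backward uniqueness in a half-space with bounded lower order terms, in connection with the regularity theory of the Navier--Stokes equations.
\item For round cones, an example of Escauriaza (see \cite{LS}) gives $(\mathrm{PI}_T)$ when the opening is less than $90^\circ$. Backward uniqueness was proved above about $109.5^\circ$ in \cite{LS}, above $99^\circ$ in \cite{WW}, and from $95^\circ$ on in the plane in \cite{Ru}. These three papers use Carleman estimates and allow lower order terms.
\end{itemize}

Here we are interested in {\bf general domains}. According to Eremenko \cite{Er}, Gurarii and Matsaev \cite{GM} asserted that $(\mathrm{PI}_1)$ and $(\mathrm{PII})$ are always equivalent, and no proof was published. The missing proof is also pointed out in \cite{LS,Ru}. We know \cite{GM} only through these accounts, and we take the problem as it is formulated in \cite{Er}. The following partial answers are listed there:
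\begin{itemize}
\item When $n=1$, each property holds if and only if $\Omega$ is bounded.
\item In cones, $(\mathrm{PII})$ implies $(\mathrm{PI}_1)$, by Escauriaza's use of the Appell transform.
\end{itemize}
We disprove the equivalence for every $n\ge2$. We then prove it, with a necessary and sufficient geometric condition, for a class of domains of revolution.

Our approach has some resemblance to the work of Biccari, Hern\'andez-Santamar\'ia and Vancostenoble \cite{BHV} on a degenerate/singular equation. Following Fattorini and Russell \cite{FR}, they test the equation against explicit Bessel modes, and estimate the resulting moment problem while keeping track of the order of the Bessel function. We also test against Bessel modes in both proofs, although we use none of their theorems. For the counterexample, the order tends to infinity, and the geometry of the boundary makes moments of high order reproduce moments of low order. For domains of revolution, the order is fixed, and the Bessel mode is centred at a complex point that moves with the spectral parameter.

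Section \ref{s2} contains the precise statements and Section \ref{s3} the tools. The two theorems are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} lists what remains open.

\section{Problem formulation and main results}\label{s2}

\subsection{Description of the problem}
Throughout, $n\ge2$ and $B_r=\{|x|<r\}$.

\subsubsection{Reversal of time}
For an open set $\mathcal O$, let $\Z(\mathcal O,T)$ be the set of functions $u$ such that
\[
u_t+\Delta u=0\ \text{ and }\ |u|\le1\ \text{ in }\mathcal O\times(-\infty,T),\qquad u=0\ \text{ for }t\le0 .
\]
Setting $u(t)=y(T-t)$ and extending by zero, we see that $(\mathrm{PI}_T)$ means $\Z(\Omega,T)\ne\{0\}$.

\subsubsection{Domains of revolution}
Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing and $L$-Lipschitz, with $g(0)=0$ and $L\geq1$. We associate with $g$ a domain and its meridian section:
\begin{equation}\label{rev}
\Omega=\{(x_1,x')\in\R\times\R^{n-1}: x_1>g(|x'|)\},\qquad D=\{a+ib: a>g(|b|)\}.
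\end{equation}
Let $f$ be the conformal map of $\HH=\{\Re\zeta>0\}$ onto $D$ that is real on $(0,\infty)$ and fixes $0$, $1$ and $\infty$.

\subsection{Main results}

\subsubsection{Result for general domains}
\begin{Theorem}\label{T1}
For every $n\ge2$ there is a domain $\Omega\subset\R^n$, regular for the Dirichlet problem, with the following properties.
\begin{itemize}
\item[{\bf(i)}] {\bf Existence of a Gaussian harmonic function.} There is a bounded harmonic function $v\not\equiv0$ in $\Omega$ such that $v(x)=O(e^{-c|x|^2})$ for every $c>0$.
\item[{\bf(ii)}] {\bf Absence of null controllable states.} Property $(\mathrm{PI}_T)$ fails for every $T>0$.
\end{itemize}
When $n=2$, $\Omega$ is the complement of a locally finite union of disjoint closed discs.
\end{Theorem}
In particular, the equivalence cannot be restored by changing the time or the constant in the exponent.

\subsubsection{Result for domains of revolution}
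\begin{Theorem}\label{T2}
For the domain \eqref{rev}, the following assertions are equivalent.
\begin{itemize}
\item[{\bf(i)}] {\bf Control in some time.} $(\mathrm{PI}_T)$ holds for some $T>0$.
\item[{\bf(ii)}] {\bf Control in any time.} $(\mathrm{PI}_T)$ holds for every $T>0$.
\item[{\bf(iii)}] {\bf Harmonic decay.} $(\mathrm{PII})$ holds.
\item[{\bf(iv)}] {\bf Integral test.} $\displaystyle\int_1^\infty f(s)^2s^{-2}\,ds<\infty$.
\item[{\bf(v)}] {\bf Harmonic majorant.} The function $|z|^2$ has a harmonic majorant in $D$.
\end{itemize}
\end{Theorem}

\begin{Remark}\rm
By \cite{Bu}, (v) says that planar Brownian motion leaves $D$ in finite mean time. The criterion does not depend on $n$. If $g(b)=b(1+\beta/\log b)$ for large $b$, Warschawski's asymptotic formula \cite{Wa} gives $f(s)^2\asymp s(\log s)^{-4\beta/\pi}$. Backward uniqueness then holds if and only if $\beta\le\pi/4$. The case $\beta=0$ agrees with the angle $90^\circ$ announced in \cite{GM}, while for $\beta>0$ the domain contains no cone of that opening.
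\end{Remark}

\section{Preliminary results}\label{s3}

\subsection{Facts on the heat equation}
We need two known results.

\begin{Lemma}\label{known}
{\rm(a)} {\rm\cite{ESS}} If $\mathcal O$ is a half-space, then $\Z(\mathcal O,T)=\{0\}$.

{\rm(b)} {\rm\cite[Lemma 2.2]{LS}} For each $T>0$ there are $\beta,C>0$ and $T'\in(0,T)$ such that, for all $R>4$ and $u\in\Z(B_R,T)$,
\[
|u(0,t)|+|\nabla u(0,t)|\le Ce^{-\beta R^2/t},\qquad 0<t\le T'.
\]
\end{Lemma}
The gradient bound follows by applying the quoted lemma to $\partial_ju$ in $B_{R-1}\times(0,T/2)$.

\begin{Remark}\label{cont}\rm
Let $\Omega$ be connected. Suppose that, for every $T$, each $u\in\Z(\Omega,T)$ vanishes on $\omega\times(0,\tau)$ for some nonempty open $\omega$ and some $\tau>0$. Then $\Z(\Omega,T)=\{0\}$ for every $T$. Indeed, solutions are analytic in $x$, and the hypothesis can be applied again from the last time up to which $u$ vanishes.
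\end{Remark}

Our moment problems come from the following identity. Let $U$ have compact support in $x$ and vanish for $t\le0$, and put $F=U_t+\Delta U$. If $\Delta\Phi+\lambda\Phi=0$ in $\R^n$, then
\begin{equation}\label{moment}
\int_0^Te^{-\lambda t}\langle F(t),\Phi\rangle\,dt=e^{-\lambda T}\int U(x,T)\Phi(x)\,dx .
\end{equation}

\subsection{Bessel solutions}
The classical facts used here are in \cite{Wat}. For $\nu>0$, let $j_{\nu,k}$ be the positive zeros of $J_\nu$ and set
\[
\J_\nu(w)=\Gamma(\nu+1)\Big(\frac2{\sqrt w}\Big)^{\nu}J_\nu(\sqrt w)=\prod_{k\ge1}\Big(1-\frac w{j_{\nu,k}^2}\Big).
\]
If $Y$ is a homogeneous harmonic polynomial of degree $l$ and $\nu=l+n/2-1$, then $\Phi=Y(x)\J_\nu(\lambda|x|^2)$ is admissible in \eqref{moment}. Poisson's integral, the bound $j_{\nu,1}>\nu$ and Rayleigh's formula $\sum_kj_{\nu,k}^{-2}=1/(4\nu+4)$ give
\begin{equation}\label{bessel}
|\J_\nu(w)|\le1\quad(w\ge0),\qquad e^{-|w|/\nu}\le|\J_\nu(w)|\le e^{|w|/\nu}\quad(|w|\le\nu^2/2).
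\end{equation}

Let $\mathcal H(x,t)$ be the heat kernel, extended by zero for $t\le0$. For $\lambda\notin[0,\infty)$ and $\Re\varrho>0$, set
\[
\G(\lambda,\varrho)=(2\pi)^{-n/2}\big(\sqrt{-\lambda}/\varrho\big)^{n/2-1}K_{n/2-1}\big(\sqrt{-\lambda}\,\varrho\big),\qquad \Re\sqrt{-\lambda}>0 .
\]
Then $\G(\lambda,|x|)$ is the kernel of $(-\Delta-\lambda)^{-1}$, and equals $\int_0^\infty e^{\lambda t}\mathcal H(x,t)\,dt$ when $\Re\lambda<0$. We have
\begin{gather}
|\G(\lambda,\varrho)|\le C|\lambda|^ne^{-\Re(\sqrt{-\lambda}\,\varrho)}\qquad(|\lambda|\ge1,\ |\varrho|\ge1),\label{Gb}\\
\frac{\G(\lambda+i0,|x|)-\G(\lambda-i0,|x|)}{2\pi i}=\frac{\lambda^{n/2-1}}{2(2\pi)^n}\int_{S^{n-1}}e^{i\sqrt\lambda\,\omega\cdot x}\,d\omega\qquad(\lambda>0).\label{jump}
\end{gather}
Finally, $\mathcal N(|x|)$ denotes the Newtonian kernel, which is $-\frac1{2\pi}\log|x|$ if $n=2$.

\subsection{Geometry of the domains of revolution}
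In this subsection $\Omega$ is given by \eqref{rev}, $d(z)=\dist(z,\partial D)$, and constants depend only on $L$. For $\zeta\in\HH$ we write $s=|\zeta|$ and $\gamma=\Re\zeta/s$. By the Schwarz--Pick lemma, a holomorphic $G:\HH\to\HH$ that is real on $(0,\infty)$ satisfies
\begin{equation}\label{SP}
\gamma/2\le|G(\zeta)|/G(s)\le2/\gamma .
\end{equation}

\begin{Lemma}\label{conf}
{\rm(a)} Each of $|\zeta^{1/2}f'|$ and $|\zeta^{1/2}ff'|^{-1/2}$ is comparable to a positive harmonic function on $\HH$.

{\rm(b)} We have $d(f(\zeta))\asymp\Re\zeta\,|f'(\zeta)|$ and $sf'(s)\asymp f(s)\asymp f(2s)$. Moreover,
\[
|f'(\zeta)|\le C\gamma^{-1/2}f'(s),\qquad |f(\zeta)|\le Cf(s).
\]
\end{Lemma}

\begin{proof}
In the first quadrant, $\Re f$ and $\Im f$ are positive. Their values at $i\eta$ are nondecreasing in $\eta>0$, because $g$ is nondecreasing. Use the Herglotz representation of $\Re f$ in $\HH$ and that of $\Im f$ in the quadrant. They show that both functions are nondecreasing along rays from $0$ in the quadrant. Hence $0\le\arg(\zeta f')\le\pi/2$ there. The bounded harmonic function $\arg(\zeta^{1/2}f')$ vanishes on the real axis, and its limit values on the imaginary axis lie in $[-\pi/4,\pi/4]$. Therefore $|\arg(\zeta^{1/2}f')|\le\pi/4$ in $\HH$, and $|\arg(\zeta^{1/2}ff')^{-1/2}|\le3\pi/8$. For both functions the modulus is thus comparable to the real part, which is (a).

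The first claim in (b) is Koebe's theorem. Since $D$ contains a sector with vertex $0\in\partial D$ around the positive axis, $d(f(s))\asymp f(s)$. This gives $sf'(s)\asymp f(s)$, and then $f(2s)\asymp f(s)$. The bound on $f'$ is \eqref{SP} for $G=\zeta f'^2$. Integrating it along $|\zeta|=s$ gives the bound on $f$.
\end{proof}

\begin{Lemma}\label{dist}
Let $y\in\R^n\setminus\Omega$. The principal root $\varrho(z,y)=((z-y_1)^2+|y'|^2)^{1/2}$ is holomorphic in $z\in D$ and has positive real part. It satisfies
\[
|\varrho|\ge\dist(y,\Omega),\qquad|\varrho|\ge|y|-|z|,\qquad|\varrho|^2\ge c\,d(z)|z|,
\]
and $\arg\varrho\ge-\frac12\arctan L$ when $\Im z\ge0$.
\end{Lemma}

\begin{proof}
By symmetry, let $z=a+ib$ with $b\ge0$. Then
\[
\varrho^2=(a-y_1)^2+|y'|^2-b^2+2ib(a-y_1).
\]
If $y_1<a$, then $\Im\varrho^2>0$ or $\varrho^2>0$. If $y_1\ge a$, then $g(|y'|)\ge y_1\geq a>g(b)$, so that $|y'|-b>(y_1-a)/L$ and $\Re\varrho^2>|\Im\varrho^2|/L$. This proves the first and the last assertions.

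Next, $\varrho^2=(z-\eta)(z-\bar\eta)$ with $\eta=y_1+i|y'|\notin D$. The modulus of each factor is at least $\dist(y,\Omega)$, $|y|-|z|$ and $d(z)$, and $|z-\bar\eta|\ge b$. Finally $|z|\le C(b+d(z))$, because $d(z)\ge(a-Lb)/\sqrt{1+L^2}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s4}

The complement of our domain consists of a ball and of concentric cages made of very thin wires. A cage with $N$ wires can cancel the multipoles of order less than $N/2$. This produces a decay like $|x|^{-N/2}$, which is Gaussian up to the next cage if $N$ is well chosen. A null controlled solution must be much smaller there for small $t$, and the cage cannot achieve this. The thickness $e^{-N}$ is the critical scale for thin obstacles \cite{CM}; see \cite{CHT} for the electrostatics of such cages. We proceed as follows:
\begin{itemize}
\item {\bf Step 1.} We define a family of domains and construct the harmonic function.
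\item {\bf Step 2.} We use a moment problem to show that a cage is asymptotically transparent for the heat equation.
\item {\bf Step 3.} We choose the radii of the cages.
\end{itemize}

\subsection{The domains and the harmonic function}
In this section $x=(z,x'')$, with $z=x_1+ix_2$ and $x''\in\R^{n-2}$. Define
\[
W_N=\{|x|=1:\ z^N=|z|^N\},\qquad K(r,N)=\{x:\dist(x,rW_N)\le re^{-N}\},\qquad N(m,R)=2\Big\lceil\frac{mR^2}{\log R}\Big\rceil .
\]
The set $W_N$ is a union of $N$ meridians of dimension $n-2$. Given a large constant $r_1\ge8$, radii with $r_{j+1}\ge(8r_j)^2$, and numbers $1=m_0\le m_1\le m_2\le\cdots$, we put
\begin{equation}\label{dom}
\Omega=\R^n\setminus\Big(\overline{B_1}\cup\bigcup_{j\ge1}K(r_j,N_j)\Big),\qquad N_j=N(m_j,r_{j+1}).
\end{equation}
For $|\omega|=1$, the function $\dist(s\omega,W_N)^2=s^2+1-2s\max_{y\in W_N}\omega\cdot y$ is convex in $s>0$. So a ray from the origin meets each cage in an interval, and some rays miss a given cage. Hence $\Omega$ is connected. Every boundary point belongs to a closed ball contained in the complement, so $\Omega$ is regular.

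\begin{Lemma}\label{cancel}
There is $C_0=C_0(n)\ge1$ with the following property. Let $N$ be even, and let $w$ be harmonic in $\{|x|>1/2\}$, with $|w|\le1$ and $w\to0$ at infinity. Then there is a function $h$, harmonic outside $W_N$, such that
\[
|h|\le C_0\ \text{ outside }K(1,N),\qquad|w+h|\le C_0(4/|x|)^{N/2}\ \text{ for }|x|\ge4 .
\]
\end{Lemma}

\begin{proof}
Expand $w=\sum_l|x|^{2-n-l}Y_l(x/|x|)$ in spherical harmonics. We have $|Y_l|\le C(1+l)^n2^{-l}$, and $Y_0=0$ if $n=2$. So $q=-\sum_{l<N/2}(2l+n-2)Y_l$ is bounded by $C$. Let $\sigma$ be the surface measure of the unit sphere. Outside the sphere, the potential $\mathcal N*(q\sigma)$ cancels the terms of $w$ of degree $l<N/2$.

With $\vartheta=\arg z$, the measure $\sigma$ is $|z|\,d\vartheta$ times the $(n-2)$-dimensional measure of a meridian. Replace $d\vartheta$ by $\frac{2\pi}N\sum_{k=1}^N\delta_{2\pi k/N}$. We obtain a measure $\sigma_N$ on $W_N$ that agrees with $\sigma$ on polynomials of degree less than $N$. Put $h=\mathcal N*(q\sigma_N)$. Then $w+h$ tends to zero at infinity and has no term of degree less than $N/2$. It is bounded by $C$ on $|x|=2$. For $|x|\geq4$ it is therefore at most $C\sum_{l\ge N/2}l^n(2/|x|)^l\le C(4/|x|)^{N/2}$.

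Let $|x|\le2$, $s\le1$ and $a=\max(|z|,s)$. The ball $B(x,s)$ meets at most $1+CNs/a$ meridians, and each of them carries a mass at most $Cas^{n-2}/N$ in this ball. So, if $x\notin K(1,N)$,
\[
|h(x)|\le C+C\int_{e^{-N}}^1\big(s^{n-1}+s^{n-2}/N\big)s^{1-n}\,ds\le C .
\]
The maximum principle extends this bound to $|x|\ge2$.
\end{proof}

We fix $r_1\geq 8$ so that $C_0e^{-r_1^2/2}\le1/4$.

\begin{Proposition}\label{harm}
If $m_j\to\infty$, the domain \eqref{dom} satisfies assertion {\rm(i)} of Theorem \ref{T1}.
\end{Proposition}

\begin{proof}
Start from $v_0=|x|^{2-n-2l}\Re z^l$. Given $v_{j-1}$, let $\delta_j=\sup_{|x|\ge r_j/2}|v_{j-1}|$. We take $l$ so large that $\delta_1\le e^{-r_1^2/2}$. Lemma \ref{cancel}, rescaled by $r_j$, yields $v_j$ such that
\[
|v_j-v_{j-1}|\le C_0\delta_j\ \text{ in }\Omega,\qquad|v_j|\le C_0\delta_j(4r_j/|x|)^{N_j/2}\ \text{ for }|x|\ge4r_j .
\]
Since $8r_j/r_{j+1}\le r_{j+1}^{-1/2}$, we get $\delta_{j+1}\le C_0\delta_je^{-m_jr_{j+1}^2/2}$. By induction, $\delta_{j+1}\le\delta_j/4$ and $\delta_{j+1}\le e^{-m_jr_{j+1}^2/2}$. Thus $v_j$ converges uniformly in $\Omega$ to a harmonic function $v$. It is not zero, since $|v-v_0|\le1/3$ and $\sup_\Omega|v_0|=1$.

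The function $s\mapsto\log\delta_j+\frac{N_j}2\log(4r_j/s)+m_{j-1}s^2/32$ is convex. It is nonpositive at $s=4r_j$ and at $s=r_{j+1}$, hence in between. Moreover, $|v_j|\le C\delta_j$ in $\Omega\setminus B_{r_j}$ and $|v-v_j|\le C\delta_{j+1}$ in $\Omega$. Hence $|v(x)|\le Ce^{-m_{j-1}|x|^2/32}$ for $x\in\Omega$ with $r_j\le|x|\le r_{j+1}$.
\end{proof}

\subsection{Transparency of a cage}
The essential point in the next statement is that $\tau$ depends neither on $r$ nor on $K_0$.

\begin{Proposition}\label{transp}
For all $m\ge1$ and $T>0$ there is $\tau=\tau(m,T)\in(0,T)$ with the following property. Let $r\ge8$, and let $K_0\subset B_{r/2}$ be compact with connected complement. Put
\[
\mathcal O_R=B_{R/2}\setminus\big(K_0\cup K(r,N(m,R))\big).
\]
Then, as $R\to\infty$, the function $\sup\{|u|:u\in\Z(\mathcal O_R,T)\}$ tends to zero locally uniformly in $(B_r\setminus K_0)\times(-\infty,\tau)$.
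\end{Proposition}

To prove it, take a sequence $R\to\infty$ and functions $u=u_R\in\Z(\mathcal O_R,T)$. It is enough to show that a subsequence tends to zero. Write $N=N(m,R)$, and let $T'$ be given by Lemma \ref{known}. Below, $R$ is large, and $c,C$ may depend on everything except $R$ and $u_R$.

\subsubsection{Reduction to a moment problem}
We use three cut-off functions. The first, $\chi_0$, vanishes in $B_{r/2}$ and equals $1$ outside $B_{2r/3}$. The last, $\chi_2$, equals $1$ in $B_{R/5}$ and is supported in $B_{R/4}$. Both are smooth, with derivatives bounded independently of $R$. Let $e(x)=\dist(x,rW_N)/r$. We take $\chi_1=0$ where $e(x)\le e^{-N/2}$, $\chi_1=1$ where $e(x)\ge e^{-N/4}$, and $\chi_1$ affine in $\log e(x)$ in between. The set $\{e(x)<s\}$ has volume at most $CNs^2$, and $|\nabla\chi_1|\le C/(Ne(x))$. Summing over dyadic shells gives
\[
\|\nabla\chi_1\|_{L^2}\le C,\qquad\|\nabla\chi_1\|_{L^1}\le Ce^{-N/4}.
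\]
By Caccioppoli's inequality and $|u|\leq1$, the function $\chi_1\nabla u$ is bounded in $L^2(\{3r/4<|x|<2r\}\times(0,T'))$. For $U=\chi_0\chi_1^2\chi_2u$ we thus have, on $(0,T')$,
\[
U_t+\Delta U=F_0+\mu+\operatorname{div}G+F_2,\qquad\mu=2\chi_1\nabla\chi_1\cdot\nabla u,\quad G=u\nabla\chi_1^2 .
\]
Here $F_0$ is bounded and supported in $\overline{B_{2r/3}}$. The terms $\mu$ and $G$ are supported in $\{e(x)\le e^{-N/4}\}$, with $\|\mu\|_{L^1}\le C$ and $\|G\|_{L^1}\le Ce^{-N/4}$. The term $F_2$ is supported in $\{R/5\le|x|\le R/4\}$. By Lemma \ref{known}(b), $|F_2|\le Ce^{-\beta'R^2/t}$ with $\beta'=\beta/100$.

Let $Y$ be a homogeneous harmonic polynomial of degree $l\in[N/2,4N]$, with $|Y|\le1$ in $B_r$. Set $\nu=l+n/2-1$, $\Phi_\lambda=Y\J_\nu(\lambda|x|^2)$ and
\[
A(\lambda)=\frac1{\J_\nu(\lambda r^2)}\int_0^{T'}e^{-\lambda t}\langle F_0+\mu+\operatorname{div}G,\Phi_\lambda\rangle\,dt .
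\]
Choose $M=M(m,T)$ with $\min(MT',2\sqrt{\beta'M})\ge8m+2$, and put $\Lambda=MR^2$.

\subsubsection{Estimates of the moments of high order}
Note that $\Lambda/\nu=O(\log R)$ and $\Lambda=o(\nu^2)$. By \eqref{bessel} and Cauchy's estimates, $\J_\nu$, $1/\J_\nu$ and $\J_\nu'$ are $O(R^C)$ in the disc $|w|\le16r^2\Lambda$. Also, $|Y|\le(2/3)^l$ on the support of $F_0$, while $|Y|\le2$ and $|\nabla Y|\le CN$ on the supports of $\mu$ and $G$. Hence $A$ is holomorphic in the half-disc $\{\Re\lambda\ge0,\ |\lambda|\le4\Lambda\}$, where
\begin{equation}\label{A1}
A(\lambda)=\mu_Y(\lambda)+O(e^{-cN}),\qquad\mu_Y(\lambda):=\int_0^{T'}\!\!\int\mu\,Ye^{-\lambda t}\,dx\,dt .
\end{equation}
Moreover, $|\mu_Y|\le C$ whenever $\Re\lambda\ge0$.

Now let $\lambda\in[\Lambda,3\Lambda]$. In $B_R$ we have $|\Phi_\lambda|\le R^{4N}\le R^8e^{8mR^2}$. We apply \eqref{moment} at time $T'$, and use $\lambda t+\beta'R^2/t\ge2\sqrt{\beta'M}R^2$. This gives
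\[
|A(\lambda)|\le R^Ce^{8mR^2}\big(e^{-MT'R^2}+e^{-2\sqrt{\beta'M}R^2}\big)\le e^{-R^2}.
\]
Slit the half-disc along $[\Lambda,3\Lambda]$. By scaling and Hopf's lemma, the harmonic measure of the slit is at least $c_0\Re\lambda/\Lambda$ on the arc $|\lambda|=2\Lambda$, for an absolute $c_0\in(0,1)$. The two-constants theorem yields
\begin{equation}\label{A2}
|A(\lambda)|\le Ce^{-\tau\Re\lambda}\quad\text{on this arc},\qquad\tau:=c_0/M<T' .
\end{equation}

Fix $\theta\in C_c^\infty(-\infty,\tau)$ and let $\tilde\theta(\lambda)=\int\theta e^{\lambda t}dt$. For $\Re\lambda\geq0$ and all $p$, we have $|\tilde\theta(\lambda)|\le C_pe^{\tau\Re\lambda}(1+|\lambda|)^{-p}$. We claim that, uniformly in $Y$,
\begin{equation}\label{high}
\iint\mu\,Y\theta\,dx\,dt=\frac1{2\pi i}\int_{i\R}\mu_Y\tilde\theta\,d\lambda=O(R^{-p})\qquad\text{for all }p .
\end{equation}
The equality is Fourier inversion. The part $|\lambda|\ge2\Lambda$ is small by the decay of $\tilde\theta$. On the remaining segment, we replace $\mu_Y$ by $A$ using \eqref{A1}, move the path to the arc, and apply \eqref{A2}.

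\subsubsection{From high order to low order}
Let $Q_N$ be the Taylor polynomial of degree $N$ of $(1-s)^{-N/2}$ at $0$, and put
\[
p_N(x)=z^NQ_N(|x''|^2).
\]
(For $n=2$ this is $z^N$.) The Taylor coefficients are positive, so $|p_N|\le1$ in the unit ball. On $W_N$ we have $p_N=(1-s)^{N/2}Q_N(s)$ with $s=|x''|^2$. If $s\le1/4$, comparison with the series at $2s$ gives
\begin{equation}\label{alias}
0\le1-p_N\le2^{-N}\Big(\frac{1-s}{1-2s}\Big)^{N/2}\le(3/8)^{N/2}.
\end{equation}

Fix a polynomial $b$, and let $P=b\,p_N(\cdot/r)$. Its degree is at most $3N+\deg b$, and its Fourier modes in $\arg z$ have order at least $N-\deg b$. So $P$ agrees on $\partial B_r$ with a sum $\sum_{N/2\le l\le4N}Y_l$ of homogeneous harmonic polynomials, with $|Y_l|\le N^C$ in $B_r$. By Markov's inequality and Taylor's formula, $p_N(\cdot/r)$, $P$ and the $Y_l$ have gradients $O(N^C)$ within distance $re^{-N/4}$ of $B_r$. Thus $P-\sum Y_l=O(e^{-cN})$ on the support of $\mu$, and \eqref{high} gives
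\[
\iint\mu(x,t)\,p_N(x/r)\,b(x)\theta(t)\,dx\,dt\to0 .
\]
As $\mu\,p_N(\cdot/r)$ is bounded in $L^1$, this extends to every continuous $b$. By \eqref{alias} and the gradient bound, $p_N(\cdot/r)\to1$ uniformly on the part of the support of $\mu$ where $|x''|<r/3$. Hence
\begin{equation}\label{weak}
\iint\mu\,b\,\theta\,dx\,dt\to0\qquad\text{for all }b\in C_c(\{|x''|<r/3\}).
\end{equation}

\subsubsection{Passage to the limit}
Along a subsequence, $u_R$ converges locally uniformly in $(\R^n\setminus(K_0\cup\partial B_r))\times(-\infty,T)$ to a bounded solution $u_\infty$. Near $\partial B_r$, $U\to u_\infty$ boundedly and almost everywhere. By \eqref{weak} and the bound on $G$, the limit also solves the equation across $\partial B_r\cap\{|x''|<r/3\}$ for $t<\tau$. So $u_\infty\in\Z(\mathcal O,\tau)$, for a connected open set $\mathcal O$ that contains $B_r\setminus K_0$ and a half-space. By Lemma \ref{known}(a) and analyticity, $u_\infty=0$ for $t<\tau$. Proposition \ref{transp} is proved. \qed

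\subsection{Choice of the radii}
Let $\mathcal A=\{2\le|x|\le3\}$.

We first show that any initial choice of $r_1,\dots,r_{j_0}$ and $m_1,\dots,m_{j_0-1}$ can be continued, with $m_j$ equal to any given $m\ge m_{j_0-1}$ for $j\ge j_0$, so that $\Z(\Omega,T)=\{0\}$ for all $T$. Suppose that $r_j$ has been chosen, with $j\geq j_0$. Apply Proposition \ref{transp} with $r=r_j$, and with $K_0$ the union of $\overline{B_1}$ and the first $j-1$ cages. If $r_{j+1}$ is large enough, then, whatever the later choices,
\[
|u|\le1/j\ \text{ on }\mathcal A\times[0,\tau(m,1/i)/2]\qquad\text{for all }1\leq i\le j\text{ and }u\in\Z(\Omega,1/i).
\]
Letting $j\to\infty$ and using Remark \ref{cont}, we obtain the claim.

It remains to make $m_j$ tend to infinity. Let $\Omega^1$ be a domain obtained in this way with $m=1$. Suppose that $\Omega^k$ has been obtained with $m=k$. Since $\Z(\Omega^k,T)=\{0\}$ for all $T$, interior compactness gives a radius $R_k\geq\max(4,R_{k-1})$, where $R_0=0$, such that
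\begin{equation}\label{diag}
|u|\le1/k\ \text{ on }\mathcal A\times[0,1/(2i)]\qquad\text{for all }1\leq i\le k\text{ and }u\in\Z(\Omega^k\cap B_{R_k},1/i).
\end{equation}
Take $j_0$ larger than at the previous stage, with $r_{j_0}>2R_k$. Keep $r_1,\dots,r_{j_0}$ and $m_1,\dots,m_{j_0-1}$, and continue with $m=k+1$. This defines $\Omega^{k+1}$.

Each parameter is eventually constant in $k$. The limit is a domain $\Omega$ of the form \eqref{dom}, with $m_j\to\infty$ and $\Omega\cap B_{R_k}=\Omega^k\cap B_{R_k}$ for all $k$. Assertion (i) follows from Proposition \ref{harm}. Assertion (ii) follows from \eqref{diag} and Remark \ref{cont}. \qed

\section{Proof of Theorem \ref{T2}}\label{s5}

Put $\kappa_k=2^{-k}f(2^k)^2$ for $k\ge0$. By Lemma \ref{conf}(b), $\kappa_k\asymp(ff')(2^k)$, and (iv) means that $\sum\kappa_k<\infty$. Since (ii) implies (i), three steps suffice:
\begin{itemize}
\item {\bf Step 1.} Assertions (iii), (iv) and (v) are equivalent.
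\item {\bf Step 2.} If the series converges, we construct a null controlled solution.
\item {\bf Step 3.} If it diverges, the moment problem forces every such solution to vanish.
\end{itemize}
Since $g$ is Lipschitz, $\Omega+B_3+p\subset\Omega$ for all $p$ in some open ball $\mathcal B$. We fix a smooth function $\chi$, with bounded derivatives, equal to $1$ on $\Omega+B_1$ and supported in $\Omega+B_2$.

\subsection{Harmonic functions}
Assume (iv). We have $\Re\frac\zeta{\zeta+2^k}\ge0$ in $\HH$, and this real part is at least $1/2$ if $|\zeta|\ge2^k$. By Lemma \ref{conf}(b), for a large $C$ the holomorphic function
\[
P(\zeta)=C\Big(1+\sum_{k\ge0}f(2^k)^2\frac\zeta{\zeta+2^k}\Big)
\]
satisfies $\Re P\ge|f|^2$. This proves (v). The function $H=\exp(-P\circ f^{-1})$ is positive on the real axis, and $|H(z)|\le e^{-|z|^2}$. If $n=2$, $\Re H$ gives (iii). If $n\ge3$, we take the harmonic function
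\[
v(x)=\int_{S^{n-2}}H(x_1+i\omega\cdot x')\,d\omega=c_n\int_{-1}^1H(x_1+i|x'|\sigma)(1-\sigma^2)^{(n-4)/2}\,d\sigma,
\]
which is positive on the axis. Move the path to the lower half of the unit circle. The point $x_1+i|x'|\sigma$ stays in $D$, and on the new path its modulus is at least $|x|$. So $|v|\le Ce^{-|x|^2}$, and (iii) holds.

Assume (v). Then $f$, transplanted to the unit disc, belongs to the Hardy space $H^2$. The Fej\'er--Riesz inequality \cite{Du} gives $\int_0^\infty f(s)^2(1+s)^{-2}ds<\infty$, which is (iv).

Assume (iii). After a translation by some $p\in\mathcal B$, we may suppose that $v$ is harmonic in $\Omega+B_3$ and that $v(e_1)\ne0$. Then $F=-\Delta(\chi v)$ is $O(e^{-c|y|^2})$ and vanishes in $\Omega+B_1$. By Lemma \ref{dist},
\[
H(z)=\int\mathcal N(\varrho(z,y))F(y)\,dy
\]
is a holomorphic extension of $a\mapsto v(ae_1)$ to $D$, bounded on bounded sets. For $R\ge1$, repeat this construction with an additional cut-off that vanishes in $B_R$ and equals $1$ outside $B_{2R}$. For the new sources, which lie in $\overline{B_{2R}}$, the function $\varrho$ extends holomorphically from $(3R,\infty)$ to $D\cap\{|z|>3R\}$, with $|\varrho|\ge1$. This set is connected, so we recover the same $H$ there. All the sources now lie outside $B_R$. Taking $R=|z|/4$, we find $|H(z)|\le Ce^{-c'|z|^2}$. Thus $|z|^2$ has the superharmonic majorant $(\log C-\log|H|)/c'$, and therefore a harmonic one. This proves (v).

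\subsection{Existence of a null controlled solution}
Assume (iv).

\subsubsection{Construction of a phase}
We look for a holomorphic function $\Sigma$ in $D$ such that
\begin{equation}\label{phase}
\Re\big(e^{\pm i\pi/4}\Sigma(w)\big)\ge c\big(1+\sqrt{d(w)|w|}\big).
\end{equation}
Let $\delta(\eta)=\min(1/4,|ff'(i\eta)|)$ for $\eta\ge1$ and $\delta=0$ on $[0,1)$, and extend $\delta$ as an odd function. By Lemma \ref{conf}, the mean of $|ff'(i\eta)|$ over $[2^k,2^{k+1}]$ is at most $C\kappa_k$. So we may define
\[
Q(\zeta)=\frac2\pi\int_0^\infty\frac{\eta\,\delta(\eta)}{\eta^2+\zeta^2}\,d\eta,\qquad\Psi(\zeta)=\zeta e^{Q(\zeta)}.
\]
The function $-\Im Q$ is the Poisson integral of $\delta$. In the first quadrant it lies between $0$ and $\frac1{2\pi}\arg\zeta$. Hence $\Psi$ and $e^{2Q}$ map $\HH$ into $\HH$. Since $Q\ge0$ on the real axis, the Herglotz representation of $\Psi$, and \eqref{SP} for $e^{2Q}$, give
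\begin{equation}\label{Psi}
\Re\Psi\ge\Re\zeta,\qquad|\Psi|\ge c\,s\gamma^{1/2}.
\end{equation}

Put $\alpha=\pi/2-|\arg\Psi|$. We claim that $\alpha\ge c\min(1,|ff'(\zeta)|)$ when $s\ge2$. By symmetry, let $\Im\zeta\geq0$, so that $\alpha\ge\gamma-\Im Q$. The claim is clear if $\gamma\ge1/4$. Otherwise, let $I\subset[1,\infty)$ be the interval with centre $\Im\zeta$ and radius $\Re\zeta$. By Lemma \ref{conf}(a), the mean of $|ff'(i\eta)|^{-1/2}$ over $I$ is at most $C|ff'(\zeta)|^{-1/2}$. So $|ff'(i\eta)|\ge c|ff'(\zeta)|$ on half of $I$. As $-\Im Q(\zeta)$ is at least a constant times the mean of $\delta$ over $I$, the claim follows.

Let $s\ge2$. If $|ff'(\zeta)|\le1$, the claim and \eqref{Psi} give
\[
|\Psi|\alpha^2\ge\alpha\Re\Psi\ge c\Re\zeta\,|ff'|\ge c\,d(f)|f| .
\]
If $|ff'(\zeta)|>1$, then, since $(\kappa_k)$ is bounded,
\[
|\Psi|\alpha^2\ge c\,s\gamma^{1/2}\ge cf(s)^2\gamma^{1/2}\ge c\,d(f)|f| .
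\]
For $s\le2$, $d(f)|f|$ is bounded. Finally $\Re(e^{\pm i\pi/4}\sqrt\Psi)\ge|\Psi|^{1/2}\sin(\alpha/2)$. So $\Sigma=1+\sqrt{\Psi\circ f^{-1}}$ satisfies \eqref{phase}.

\subsubsection{Definition of the solution}
For $H$ holomorphic in $D$, consider the integral of Vekua type \cite{Ve}
\[
v_\lambda(z)=\frac1i\int_{\bar z}^zH(w)\,J_0\big(\sqrt{\lambda(w-z)(w-\bar z)}\big)\,dw,\qquad z=a+ib\in D .
\]
For $H(w)=e^{pw}$ it equals $2e^{pa}\sin(b\sqrt{p^2+\lambda})/\sqrt{p^2+\lambda}$, by the formula for the Fourier transform of the surface measure of $S^2$. By Runge's theorem, $\Delta v_\lambda+\lambda v_\lambda=0$ for every $H$. Moreover $\partial_bv_\lambda(a)=2H(a)$ on the real axis.

For $\Re\lambda\ge0$, we choose $H(w)=(1+w)^{-1}\exp(-A\sqrt\lambda\,\Sigma(w))$ with a large constant $A$. We integrate along the two segments that join $\bar z$ and $z$ to $a+|b|$. On them, $|w|\ge|b|/\sqrt2$ and $|w-z||w-\bar z|\le Cd(w)|w|$. Using $|J_0(\xi)|\le e^{|\xi|}$ and \eqref{phase}, we get $|v_\lambda|\le Ce^{-\sqrt{|\lambda|}}$ in $D$. Therefore
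\[
u(x,t)=\frac1{2\pi i}\int_{i\R}e^{\lambda t}v_\lambda(x_1+ix_2)\,d\lambda
\]
is a bounded real solution of $u_t+\Delta u=0$ in $\Omega\times\R$. It vanishes for $t\le0$, by Cauchy's theorem. It cannot vanish in $\Omega\times(0,T)$ for any $T>0$, because $\partial_bv_\lambda(1)=e^{-A\sqrt\lambda\,\Sigma(1)}$ is not $O(e^{-\lambda T})$ as $\lambda\to+\infty$. This proves (ii).

\subsection{Absence of null controlled solutions}
Assume that $\sum\kappa_k=\infty$. Take an element of $\Z(\Omega,2T)$, and call $u$ its translate by some $p\in\mathcal B$. We shall prove that $u(e_1,t)=0$ for $t<t_*$, where $t_*>0$ depends only on $T$ and $L$. As $p$ is arbitrary, Remark \ref{cont} will then show that (i) fails.

\subsubsection{Choice of the moving centre}
Let $\delta\in(0,1)$ be small, to be fixed later, and let $J$ be a large integer. Put
\[
S=\sum_{k=0}^J\kappa_k,\qquad\varepsilon=\frac\delta S,\qquad\phi_\sigma(\zeta)=\frac{\sigma\zeta}{\sigma+\zeta},\qquad\phi=\phi_{10\cdot2^J}+\frac1{10}\sum_{k=0}^J\frac{\kappa_k}S\,\phi_{2^k},
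\]
and define
\[
z(\lambda)=f\big(1+\phi(\varepsilon(\lambda+1))\big),\qquad\Re\lambda\ge-1 .
\]
This is a bounded holomorphic function with values in $D$, and $\Im z$ has the sign of $\Im\lambda$. As $J\to\infty$, we have $\varepsilon\to0$, so $z(\lambda)\to1$ uniformly on bounded sets. We have $|\phi_\sigma(\zeta)|\le\min(|\zeta|,\sigma)$, and $f(s)^2\le CSs$ for $1\le s\le12\cdot2^J$. By Lemma \ref{conf}(b),
\begin{equation}\label{zb}
|z(\lambda)|^2\le C+C\delta|\lambda+1| .
\end{equation}
Write $z_\omega=z(-1+i\omega)$. We claim that
\begin{equation}\label{delay}
\int_{1/\varepsilon}^\infty\sqrt{\omega\,d(z_\omega)|z_\omega|}\,\frac{d\omega}{\omega^2}\ge c\sqrt\delta .
\end{equation}
The constants in \eqref{zb} and \eqref{delay} depend only on $L$.

To see this, let $\zeta(s)=1+\phi(is)$. For $0\le s\le2^{J+1}$, the derivative of $\Im\zeta(s)$ is $\Re\phi'(is)$, which lies in $[1/2,2]$. Let $k\leq J$, $I_k=[2^k,2^{k+1}]$ and $\xi_k=\Re\zeta(2^k)$. On $I_k$ we have
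\[
|\zeta(s)|\asymp2^k,\qquad\xi_k\le\Re\zeta(s)\le4\xi_k,\qquad\xi_k\ge\frac{2^k\kappa_k}{20S}.
\]
Let $q$ be a positive harmonic function comparable to $|\zeta^{1/2}ff'|^{-1/2}$. By Harnack's inequality, $q(\zeta(s))\le Cq(\xi_k+i\Im\zeta(s))$. Poisson's formula in $\{\Re\zeta>\xi_k\}$ then bounds the mean of $q(\zeta(s))$ over $I_k$ by $Cq(\xi_k+2^k)\le Cq(2^k)$. By the Cauchy--Schwarz inequality, the mean of $|ff'(\zeta(s))|^{1/2}$ over $I_k$ is at least $c\sqrt{\kappa_k}$. Putting $s=\varepsilon\omega$ and using Koebe's estimate, we bound the left side of \eqref{delay} from below by
\[
c\sqrt\varepsilon\sum_{k=0}^J2^{-k/2}\sqrt{\xi_k\kappa_k}\ge c\sqrt\varepsilon\sum_{k=0}^J\frac{\kappa_k}{\sqrt S}=c\sqrt\delta .
\]

\subsubsection{Reduction to a moment problem}
Let $\chi_*\in C_c^\infty(\R^n)$ equal $1$ on $B_1$, and take $R\ge\max(J,10\sup|z(\lambda)|)$. Put $U=\chi\,\chi_*(\cdot/R)\,u$ and $F=U_t+\Delta U$. For $t\le T$, $F$ is bounded uniformly in $J$. It is supported in
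\[
\mathcal S=\{y:\dist(y,\Omega)\ge1\}\cup\{y:|y|\ge R\}.
\]
For $|y|\ge R$ we have $|z(\lambda)|\le|y|/10$, so $|\arg\varrho|\le\pi/8$ and $|\varrho|\ge|y|-|z|$. Hence the conclusions of Lemma \ref{dist} hold for $\varrho=\varrho(z(\lambda),y)$ and all $y\in\mathcal S$, and $|\varrho|\geq1$.

Let $E$ be holomorphic in $\Re\lambda>-1$, bounded and continuous up to the boundary. Put $M(\lambda)=E(\lambda)e^{-(\lambda+2)^{3/4}}$ and
\begin{equation}\label{K1}
\mathcal K(y,t)=(2\pi)^{-n}\int_{\R^n}e^{-t|\xi|^2}M(|\xi|^2)\,e^{i\xi_1z(|\xi|^2)-i\xi\cdot y}\,d\xi,\qquad t\ge0 .
\end{equation}
Superposing the identities \eqref{moment} for $\Phi=e^{-i\xi\cdot y}$, we obtain
\begin{equation}\label{mom2}
\int_0^T\!\!\int F\,\mathcal K\,dy\,dt=\int U(y,T)\,\mathcal K(y,T)\,dy .
\end{equation}
For $y\in\mathcal S$ there is a second expression for $\mathcal K$:
\begin{equation}\label{K2}
\mathcal K(y,t)=\frac1{2\pi i}\int_{\Re\lambda=-1}e^{-\lambda t}M(\lambda)\,\G\big(\lambda,\varrho(z(\lambda),y)\big)\,d\lambda .
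\end{equation}
Indeed, for fixed $J$ and $y$, the factor $\G$ is $O(e^{C\sqrt{|\lambda|}})$ at infinity and at most logarithmic at $0$. So the line can be folded onto the two sides of $[0,\infty)$. Formula \eqref{jump} for $x=ze_1-y$ extends analytically from real to complex $z$. It turns the result into \eqref{K1}, written in polar coordinates.

We now estimate $\G$ at $\lambda=-1+i\omega$. By symmetry, let $\omega\ge0$. Then $-\pi/4<\arg\sqrt{-\lambda}\le0$, and Lemma \ref{dist} gives
\[
\arg(\sqrt{-\lambda}\,\varrho)\ge-\pi/4-\tfrac12\arctan L>-\pi/2 .
\]
If $\omega\ge1$, then $\arg\sqrt{-\lambda}\le-\pi/8$, so this argument is at most $3\pi/8$. If $\omega\le1$ and $J$ is large, then $z_\omega$ is close to $1$, so $\Re\varrho^2>0$ and the argument is at most $\pi/4$. Thus $\Re(\sqrt{-\lambda}\,\varrho)\ge c|\lambda|^{1/2}|\varrho|$. Combining \eqref{Gb}, the lower bounds for $|\varrho|$ and \eqref{zb}, we get
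\begin{equation}\label{dec}
|\G(\lambda,\varrho)|\le\frac{C|\lambda|^{2n}}{(1+|y|)^{n+1}}\,e^{-\Theta_0(|\omega|)},\qquad\Theta_0(\omega)=c_1\sqrt{\omega\,d(z_\omega)|z_\omega|},
\end{equation}
for $y\in\mathcal S$, uniformly in $J$.

\subsubsection{Choice of the multiplier}
The decay in \eqref{dec} allows $E$ to imitate a translation in time. This is the mechanism of the classical uniqueness theorems involving a logarithmic integral; see \cite{Ko}.

By \eqref{delay}, there is $t_*=c_2\sqrt\delta$ such that, for each $t_0\in(0,t_*)$, we can find $\Theta\in C_c^\infty(1/\varepsilon,\infty)$ with
\[
0\le\Theta\le\Theta_0,\qquad\frac2\pi\int\Theta(\omega)\,\frac{d\omega}{\omega^2}=t_0 .
\]
We take the outer function
\[
E(\lambda)=\exp\Big(\frac2\pi\int_0^\infty\frac{(\lambda+1)\,\Theta(\omega)}{(\lambda+1)^2+\omega^2}\,d\omega\Big).
\]
It is bounded, and $|E(-1+i\omega)|=e^{\Theta(|\omega|)}$. If $|\arg(\lambda+1)|\le\pi/4$, then $|E(\lambda)|\le e^{t_0|\lambda+1|}$. Since $\varepsilon\to0$, we have $E(\lambda)\to e^{t_0(\lambda+1)}$ as $J\to\infty$, for each $\lambda$ with $\Re\lambda\ge-1$.

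\subsubsection{Passage to the limit}
Write $e^{-(\lambda+2)^{3/4}}=\int_0^\infty\psi(\sigma)e^{-\lambda\sigma}d\sigma$. Here $\psi$ is $e^{-2\sigma}$ times a one-sided stable density, so $\psi>0$ on $(0,\infty)$. Put
\[
\mathcal K_\infty(y,t)=e^{t_0}\int_0^\infty\psi(\sigma)\,\mathcal H(e_1-y,t-t_0+\sigma)\,d\sigma .
\]
By \eqref{dec}, for $0\leq t\leq T$ the integrand of \eqref{K2} is at most $Ce^{-c|\lambda|^{3/4}}(1+|y|)^{-n-1}$, uniformly in $J$. By dominated convergence and Laplace inversion, the left side of \eqref{mom2} tends to $\int_0^T\!\int F_\infty\mathcal K_\infty$, where $F_\infty=(\partial_t+\Delta)(\chi u)$.

For the right side we use \eqref{K1}. The function $e^{-T\xi\cdot\xi}M(\xi\cdot\xi)e^{i\xi_1z(\xi\cdot\xi)}$ is holomorphic in the tube $|\Im\xi|<1/2$, where $|\arg(\xi\cdot\xi+1)|\le\pi/4$. By \eqref{zb} and the bound on $E$, it is at most $Ce^{-T|\xi|^2/2}$ there, provided that $\delta$ is small in terms of $T$ and $L$. We fix such a $\delta$. Shifting the contour gives $|\mathcal K(y,T)|\le Ce^{-|y|/4}$, and $\mathcal K(y,T)\to\mathcal K_\infty(y,T)$ for each $y$. So \eqref{mom2} holds in the limit, with $\chi u$, $F_\infty$ and $\mathcal K_\infty$.

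On the other hand, Duhamel's formula gives, for all $t'<T$,
\[
u(e_1,t')=\int\mathcal H(e_1-y,T-t')(\chi u)(y,T)\,dy-\int_0^T\!\!\int\mathcal H(e_1-y,t-t')F_\infty(y,t)\,dy\,dt .
\]
The limit of \eqref{mom2} therefore reads
\[
\int_0^\infty\psi(\sigma)\,u(e_1,t_0-\sigma)\,d\sigma=0,\qquad0<t_0<t_* .
\]
By Titchmarsh's convolution theorem, $u(e_1,t)=0$ for $t<t_*$. Theorem \ref{T2} is proved. \qed

\section{Final comments and open questions}\label{s6}

Harmonic functions with Gaussian decay do not characterize the domains that have null controllable states, although they do so among the domains \eqref{rev}. We end with three points that our results leave aside.
\begin{enumerate}
\item Theorem \ref{T1} refutes the implication from $(\mathrm{PII})$ to $(\mathrm{PI}_T)$. We have not decided whether the opposite implication holds in every domain.
\item Our planar counterexample is infinitely connected. It is natural to ask whether, for every simply connected planar domain, $(\mathrm{PI}_T)$ is equivalent to the finiteness of the mean exit time. The proof of Theorem \ref{T2} does not give this, because Lemma \ref{dist} uses the monotonicity of $g$.
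\item Both proofs use explicit solutions with separated variables. Unlike the Carleman estimates of \cite{ESS,LS,Ru,WW}, they do not cover equations with variable lower order terms.
\end{enumerate}

\end{document}
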